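\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\numberwithin{equation}{section}

\subjclass[2020]{20M13; 11B75, 11E16, 11R27}
\keywords{weighted zero-sum sequences, norm monoids, binary quadratic forms, transfer homomorphisms, seminormality}

\begin{document}

\title[Sumsets of orbits and weighted zero-sum sequences]{On sumsets of orbits: short proofs of the transfer theorem and the seminormality theorem for monoids of weighted zero-sum sequences}
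\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a group acting on a finite abelian group $G$. The $\Gamma$-weighted sums of a sequence over $G$ form the sumset of the orbits of its terms. Working with this whole set, we give a short proof of the theorem of Geroldinger, Halter-Koch, and Zhong that norm monoids of Galois-invariant orders, and monoids of integers represented by principal binary quadratic forms, have transfer homomorphisms to monoids of weighted zero-sum sequences. In the same way we prove their seminormality theorem, by a criterion valid for every group of weights containing $-\id_G$.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Zero-sum problems with integer weights go back to Adhikari et al.\ \cite{ACFKP}, and those with homomorphisms as weights to Zeng and Yuan \cite{ZY}. Weights of the second kind arise from the action of a Galois group on an ideal class group. Coykendall related this action to factorizations of norms (\cite{Co}; see the survey \cite{CH}), and Halter-Koch \cite{HK14} gave an arithmetic meaning to weighted Davenport constants. Boukheche, Merito, Ordaz, and Schmid \cite[Theorem 7.1]{BMOS} found a transfer homomorphism from the norm monoid of the ring of integers of a Galois number field to a monoid $\mc B_\Gamma(G)$ of weighted zero-sum sequences.

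The main theorem of Geroldinger, Halter-Koch, and Zhong \cite[Theorem 3.2]{GHKZ} extends this to Galois-invariant orders and to totally positive elements, and it bounds the catenary degree in the fibres by $2$. Its quadratic case describes the integers represented by a principal form \cite[Theorem 3.5 and Corollary 3.6]{GHKZ}. The longest proof in their paper belongs to another result, the characterization of seminormality \cite[Theorem 5.3]{GHKZ}. We reprove both theorems in full. Our comparisons are with \cite{GHKZ}, which contains the only proofs of the full statements known to us. No result of that paper is used.

In Section \ref{3}, we prove the transfer theorem (Theorems \ref{3.2} and \ref{3.3}). In \cite{GHKZ}, the two directions of the criterion for being a norm are checked separately, with arrays of exponents indexed by primes, classes, and automorphisms, and the transfer property is taken from the general theorem \cite[Theorem 3.2.8]{GHK}. We determine instead the set of \emph{all} classes containing an ideal of given norm. It is a sumset of orbits, and this gives both directions at once. The rest is the fact that permutations are products of transpositions. The classical number theory behind the two proofs is the same; what becomes simpler is the deduction.

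In Section \ref{4}, we prove the seminormality theorem (Theorem \ref{4.2}) by a different method. For $\Gamma=\Aut(G)$, the proof in \cite{GHKZ} describes $\mc B_\Gamma(G)$ by recursively defined $2$-adic invariants, using a lemma on changes of basis, four auxiliary claims, and an induction. We replace all of these by two short observations. Seminormality means that every orbit is closed under sums of three elements (Proposition \ref{4.1}), and for the groups in question a sum of three automorphisms is an automorphism.

\section{Background on monoids and weighted sums}\label{2}

Our notation follows \cite{GHK, GHKZ}. Monoids are commutative and cancellative, $\mc F(P)$ is the free abelian monoid with basis $P$, and $\mathsf q(H)$ is the quotient group of a monoid $H$. The \emph{seminormalization} $H'$ consists of the $x\in\mathsf q(H)$ with $x^n\in H$ for all large $n$, and $H$ is \emph{seminormal} if $H'=H$. The \emph{complete integral closure} $\widehat H$ consists of the $x\in \mathsf q(H)$ for which some $c\in H$ satisfies $cx^n\in H$ for all $n\in\N$. A submonoid $H$ of $\mc F(P)$ is reduced and atomic, and comparing exponents shows that $H'$ and $\widehat H$ lie in $\mc F(P)$.

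\medskip\noindent
{\bf Weighted sums.} Let $G$ be an additive finite abelian group and $\emptyset\ne\Gamma\subset\Aut(G)$. For $g\in G$ and a sequence $S=g_1\cdot\ldots\cdot g_\ell\in\mc F(G)$, put
\[
\Gamma g=\{\gamma g\colon \gamma\in\Gamma\},\qquad \sigma(S)=g_1+\ldots+g_\ell,\qquad \sigma_\Gamma(S)=\Gamma g_1+\ldots+\Gamma g_\ell\subset G .
\]
Then $\sigma_\Gamma(1)=\{0\}$ and $\sigma_\Gamma(ST)=\sigma_\Gamma(S)+\sigma_\Gamma(T)$. The \emph{monoid of $\Gamma$-weighted zero-sum sequences} is
\[
\mc B_\Gamma(G)=\{S\in\mc F(G)\colon 0\in\sigma_\Gamma(S)\}.
\]
The subscript $\pm$ stands for $\Gamma=\{\id_G,-\id_G\}$. If a group $\Gamma$ acts on $G$ by automorphisms, the notation refers to its image in $\Aut(G)$.

\medskip\noindent
{\bf Transfer homomorphisms.} A homomorphism $\theta\colon H\to B$ of reduced atomic monoids is a \emph{transfer homomorphism} if
\begin{enumerate}
\item[{\bf (T1)}] $\theta$ is surjective and $\theta^{-1}(1)=\{1\}$, and
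\item[{\bf (T2)}] whenever $\theta(a)=b_1b_2$ with $b_1,b_2\in B$, we have $a=a_1a_2$ for some $a_1,a_2\in H$ with $\theta(a_1)=b_1$ and $\theta(a_2)=b_2$.
\end{enumerate}
These conditions show that $u\in H$ is an atom if and only if $\theta(u)$ is one. So $\theta$ maps the factorizations of $a$ (unordered products of atoms) to those of $\theta(a)$. The bound $\mathsf c(H,\theta)\le 2$ for the \emph{catenary degree in the fibres} means the following. Any two factorizations of an element $a$ that have the same image are joined by a chain of factorizations of $a$ with that image, in which each step replaces at most two atoms.

The next lemma is the statement of \cite[Proposition 2.3]{GHKZ}. We prove it directly, by the exchange of primes familiar from block homomorphisms of Krull monoids \cite[Chapter 3]{GHK}.

\begin{lemma}\label{2.1}
Let $\Theta\colon\mc F(P)\to\mc F(G)$ be the homomorphism induced by a surjective map $P\to G$. Let $B\subset\mc F(G)$ be a submonoid and $H=\Theta^{-1}(B)$. Then the restriction $\theta\colon H\to B$ of $\Theta$ is a transfer homomorphism with $\mathsf c(H,\theta)\le2$.
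\end{lemma}

\begin{proof}
Since $\Theta$ is surjective and preserves lengths, (T1) holds. Let $a\in H$ and $\theta(a)=b_1\cdot\ldots\cdot b_k$ with all $b_j\in B$. List the terms of $b_1,\ldots,b_k$ in $k$ consecutive blocks as $g_1,\ldots,g_\ell$. Call an ordering $(p_1,\ldots,p_\ell)$ of the prime factors of $a$ in $\mc F(P)$ \emph{admissible} if $\Theta(p_i)=g_i$ for all $i$. Admissible orderings exist. Multiplying within the blocks, we obtain from them exactly the decompositions $a=a_1\cdot\ldots\cdot a_k$ with $\Theta(a_j)=b_j$ for all $j$, and here $a_j\in H$ by the definition of $H$. The case $k=2$ is (T2).

If the $b_j$ are atoms, these decompositions are the factorizations of $a$ with image $b_1\cdot\ldots\cdot b_k$. Two admissible orderings differ by a permutation preserving each set $\{i\colon g_i=g\}$, hence by a succession of transpositions inside these sets. Each such transposition keeps the ordering admissible and changes at most two of the $a_j$.
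\end{proof}

\section{Norm monoids of Galois-invariant orders and binary quadratic forms}\label{3}

Let $K$ be a Galois number field with ring of integers $\mc O_K$ and $\Gamma=\Gal(K/\Q)$. Let $\mc O$ be a $\Gamma$-invariant order in $K$, and let $m\in\N$ satisfy $m\mc O_K\subset\mc O$. The symbol $K^{(+)}$ denotes either $K^\times$ or the group $K^+$ of totally positive elements of $K^\times$. Let $G=\mc C^{(+)}(\mc O)$ be the group of invertible fractional ideals of $\mc O$ modulo those of the form $a\mc O$ with $a\in K^{(+)}$. It is a $\Gamma$-module, written additively, and $[\mf a]$ is the class of $\mf a$.

For $A\in\{\mc O,\mc O_K\}$, let $\mc I_m(A)$ be the monoid of nonzero ideals $\mf a\subset A$ with $\mf a+mA=A$. These are the nonzero ideals whose norm $\mf N(\mf a)=|A/\mf a|$ is coprime to $m$. (Since $(m\mc O_K)^2\subset m\mc O\subset m\mc O_K$, they are also the ideals coprime to $m\mc O_K$, as in \cite{GHKZ}.) Let $\P_m$ be the set of primes not dividing $m$.

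We use unique factorization of ideals in Dedekind domains and two classical theorems on $\mc O_K$.
\begin{enumerate}
\item[{\bf A.}] The prime ideals of $\mc O_K$ above a prime $p$ form a single $\Gamma$-orbit \cite[Chapter I, \S9]{Ne}. Their common norm is denoted by $p^{f_p}$, and $f_p$ is their degree.
\item[{\bf B.}] Call $\mf A,\mf B\in\mc I_m(\mc O_K)$ \emph{ray equivalent} if $\alpha\mf A=\beta\mf B$ for some $\alpha,\beta\in (1+m\mc O_K)\cap K^+$. There are finitely many equivalence classes, and each contains infinitely many prime ideals of degree $1$ \cite[Chapter VI, \S1 and Chapter VII, \S13]{Ne}.
\end{enumerate}
The passage from $\mc O_K$ to $\mc O$ is standard (compare \cite[Chapter I, \S12]{Ne} and \cite[Lemma 3.1]{GHKZ}). Inverting $m$ gives a quick proof. The Galois action on $\mc O_K[1/m]$ is also used, for other purposes, in \cite{CK}.

\begin{lemma}\label{3.1}~
\begin{enumerate}
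\item The map $\mf a\mapsto\mf a\mc O_K$ is a $\Gamma$-equivariant isomorphism $\mc I_m(\mc O)\to\mc I_m(\mc O_K)$ preserving residue rings, and hence norms and prime ideals. All ideals in $\mc I_m(\mc O)$ are invertible.
\item $G$ is finite, and each class contains infinitely many prime ideals $\mf p\in\mc I_m(\mc O)$ of degree $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider the Dedekind domain $D=\mc O[1/m]=\mc O_K[1/m]$, and let $A\in\{\mc O,\mc O_K\}$. If $\mf a\in\mc I_m(A)$, then $m$ is a unit of $A/\mf a$. So $A/\mf a\to D/\mf aD$ is an isomorphism, and $\mf a=\mf aD\cap A$. If $\mf A$ is a nonzero ideal of $D$, then $\mf A=(\mf A\cap A)D$, and $m$ is a non-zero-divisor, hence a unit, of the finite ring $A/(\mf A\cap A)\subset D/\mf A$. Thus extension identifies both $\mc I_m(\mc O)$ and $\mc I_m(\mc O_K)$ with the monoid of nonzero ideals of $D$, which gives the first claim. For $\mf a\in\mc I_m(\mc O)$, the ideal $\mf aD$ contains, and so divides, $\mf N(\mf a)D$. Therefore $\mf a$ divides $\mf N(\mf a)\mc O$ and is invertible.

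2. We have $1+m\mc O_K\subset\mc O$. Hence, by 1., two ideals of $\mc I_m(\mc O)$ with ray equivalent extensions have the same class in $G$. By {\bf B}, it remains to show that every class $[\mf b]$ meets $\mc I_m(\mc O)$. The module $\mf b^{-1}/m\mf b^{-1}$ is invertible over the finite ring $\mc O/m\mc O$, so it is generated by a single $x\in\mf b^{-1}$. Adding a large positive integer from $m\mf b^{-1}$, we may assume that $x\in K^+$. Then $x\mf b+m\mc O=\mc O$ and $[x\mf b]=[\mf b]$.
\end{proof}

By {\bf A}, the monoid $N_m(K)=\mf N(\mc I_m(\mc O_K))$ is free abelian with basis $\{p^{f_p}\colon p\in\P_m\}$. The \emph{norm monoid} is its submonoid
\[
N_m^{(+)}(\mc O)=\bigl\{|\mathsf N_{K/\Q}(a)|\colon a\in\mc O\cap K^{(+)},\ \gcd(\mathsf N_{K/\Q}(a),m)=1\bigr\}.
\]
It consists of the norms of the ideals $\mf a\in\mc I_m(\mc O)$ with $[\mf a]=0$.

Put $\P_m'=\{p\in\P_m\colon f_p=1\}$. Fix any family of prime ideals $\mf p_p$ of $\mc O$, one above each $p\in\P_m$, such that
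\begin{equation}\label{choice}
\{[\mf p_p]\colon p\in\P_m'\}=G .
\end{equation}
Such families exist by Lemma \ref{3.1}.2, because only finitely many prime ideals lie above each prime. Let
\[
\Theta\colon N_m(K)\to\mc F(G)\quad\text{be the homomorphism with}\quad\Theta(p^{f_p})=[\mf p_p]\ \text{ for all } p\in\P_m .
\]
This is the map of \cite{GHKZ}. The following theorem contains \cite[Theorem 3.2]{GHKZ}.

\begin{theorem}\label{3.2}~
\begin{enumerate}
\item For every $n\in N_m(K)$,
\begin{equation}\label{key}
\{[\mf a]\colon \mf a\in\mc I_m(\mc O),\ \mf N(\mf a)=n\}=\sigma_\Gamma(\Theta(n)).
\end{equation}
In particular, $n\in N_m^{(+)}(\mc O)$ if and only if $\Theta(n)\in\mc B_\Gamma(G)$.
\item Let $H=N_m^{(+)}(\mc O)$ or $H=N_m^{(+)}(\mc O)\cap\mc F(\P_m')$. Then $\Theta$ restricts to a transfer homomorphism $\theta\colon H\to\mc B_\Gamma(G)$ with $\mathsf c(H,\theta)\le 2$.
\end{enumerate}
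\end{theorem}

\begin{proof}
1. Write $n=p_1^{f_{p_1}}\cdot\ldots\cdot p_\ell^{f_{p_\ell}}$, where the primes $p_i$ need not be distinct. By {\bf A} and Lemma \ref{3.1}.1, the monoid $\mc I_m(\mc O)$ is generated by the ideals $\gamma\mf p_p$, and $\mf N(\gamma\mf p_p)$ is the basis element $p^{f_p}$ of $N_m(K)$. So the ideals of norm $n$ are exactly the products
\[
(\gamma_1\mf p_{p_1})\cdot\ldots\cdot(\gamma_\ell\mf p_{p_\ell})\qquad\text{with }\gamma_1,\ldots,\gamma_\ell\in\Gamma .
\]
Their classes form the set $\Gamma[\mf p_{p_1}]+\ldots+\Gamma[\mf p_{p_\ell}]=\sigma_\Gamma(\Theta(n))$. The last claim says that $0$ lies in one side of \eqref{key} if and only if it lies in the other.

2. By 1.\ and \eqref{choice}, Lemma \ref{2.1} applies with $P=\{p^{f_p}\colon p\in\P_m\}$ and with $P=\P_m'$.
\end{proof}

Theorem {\bf B} served only to provide a family with \eqref{choice} and the finiteness of $G$. Some result of this kind is unavoidable: since $g^{\ord(g)}\in\mc B_\Gamma(G)$, the surjectivity of $\theta$ implies that each class $g$ contains a prime ideal.

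\medskip\noindent
{\bf Binary quadratic forms.} Let $K$ be quadratic with discriminant $\mathsf d_K$ and $\Gamma=\{\id_K,\tau\}$. Let $\Delta=\mathsf d_Km^2$, $\mc O=\Z+m\mc O_K$, and $G=\mc C^+(\mc O)$. Let $\mf F_\Delta$ be the group of proper equivalence classes of primitive integral binary quadratic forms of discriminant $\Delta$ that are not negative definite. We use the classical correspondence between forms and ideals \cite[Chapter 5 and Theorem 6.4.2]{HK13}.
\begin{enumerate}
\item[{\bf C.}] Each class in $\mf F_\Delta$ contains a form $f=aX^2+bXY+cY^2$ with $a>0$. The lattice $\mf b_f=\Z a+\Z\frac{b+\sqrt\Delta}2$ is an ideal of $\mc O$ of norm $a$ with $\mf b_f\,\tau(\mf b_f)=a\mc O$, and $f\mapsto[\mf b_f]$ induces an isomorphism $\mf F_\Delta\to G$.
\end{enumerate}
We identify $\mf F_\Delta$ with $G$. Then $\tau$ acts as $-\id_G$, and $\Theta$ becomes the map called $\vartheta$ in \cite{GHKZ}. Among the positive integers coprime to $m$, let $R_m(\Delta)$ be the set of those represented by some class, and $R_m^\circ(\Delta)$ the set of those represented by the principal class $0$.

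The next theorem contains \cite[Theorem 3.5 and Corollary 3.6]{GHKZ}. The link between values of forms and norms of ideals in its proof is classical (see \cite[Theorem 6.4.13]{HK13}). We verify it directly, without passing through proper representations.

\begin{theorem}\label{3.3}~
\begin{enumerate}
\item $R_m(\Delta)=N_m(K)$ and $R_m^\circ(\Delta)=N_m^+(\mc O)$. The classes representing $n\in R_m(\Delta)$ are the elements of $\sigma_\pm(\Theta(n))$. In particular, $n\in R_m^\circ(\Delta)$ if and only if $\Theta(n)\in\mc B_\pm(\mf F_\Delta)$.
\item Let $H=R_m^\circ(\Delta)$ or $H=R_m^\circ(\Delta)\cap\mc F(\P_m')$. Then $\Theta$ restricts to a transfer homomorphism $\theta\colon H\to\mc B_\pm(\mf F_\Delta)$ with $\mathsf c(H,\theta)\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be as in {\bf C}. The fractional ideals in $[\mf b_f]$ are the $a^{-1}\tau(\xi)\mf b_f$ with $\xi\in K^+$. Since $\mf b_f^{-1}=a^{-1}\tau(\mf b_f)$, such an ideal lies in $\mc O$ if and only if $\xi\in\mf b_f$, say $\xi=xa+y\frac{b+\sqrt\Delta}2$ with $x,y\in\Z$. Its norm is then $\mathsf N_{K/\Q}(\xi)/a=f(x,y)$. Moreover, an element $\xi\in K$ has positive norm if and only if $\xi$ or $-\xi$ lies in $K^+$. So the positive values of $f$ are exactly the norms of the ideals of $\mc O$ in $[\mf b_f]$. All claims now follow from Lemma \ref{3.1}.1 and Theorem \ref{3.2}.
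\end{proof}

\section{Seminormality and complete integral closures}\label{4}

The monoids $\mc B_\Gamma(G)$ are C-monoids \cite{BMOS}, and seminormal C-monoids are characterized by their class semigroups in \cite{GZ}. The criterion below is in the spirit of that characterization, but it involves only single orbits and needs none of the theory. For plus-minus weights, the seminormality theorem was extended to certain infinite groups in \cite[Theorem 3.4]{FGRZ}, by reduction to the finite case. The complete integral closure is studied in \cite[Theorem 3.2]{FGRZ} for these weights, and our formula for it parallels the known one for product-one sequences, where the commutator subgroup takes the place of $U$ (see \cite{Oh}).

In this section, $G$ is a finite abelian group, $\Gamma\subset\Aut(G)$ is a subset containing $\id_G$ and $-\id_G$, and $B=\mc B_\Gamma(G)$. Then $S^2\in B$ for every $S\in\mc F(G)$. If also $S^k\in B$ for some odd $k$, then $S^n\in B$ for all $n\ge k$, and $S=S^{k+1}/S^k\in\mathsf q(B)$. Hence, as observed in \cite[Lemma 4.2]{GHKZ},
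\begin{equation}\label{odd}
B'=\{S\in\mc F(G)\colon S^k\in B\text{ for some odd }k\in\N\}.
\end{equation}

\begin{proposition}\label{4.1}~
\begin{enumerate}
\item Suppose that $\Gamma$ is a group. Then $B$ is seminormal if and only if
\begin{equation}\label{three}
\Gamma g+\Gamma g+\Gamma g\subset\Gamma g\qquad\text{for all } g\in G .
\end{equation}
\item Let $U=\langle\gamma g-g\colon\gamma\in\Gamma,\ g\in G\rangle$. Then $\widehat B=\{S\in\mc F(G)\colon\sigma(S)\in U\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Assume \eqref{three}. Summing over the terms of a sequence $S$ gives $\sigma_\Gamma(S^3)\subset\sigma_\Gamma(S)$, and hence $\sigma_\Gamma(S^k)\subset\sigma_\Gamma(S)$ for all odd $k$. So $B'=B$ by \eqref{odd}.

Conversely, let $B$ be seminormal and $h\in\Gamma g+\Gamma g+\Gamma g$. Then $g^3h\in B$, so $(gh)^3=(g^3h)h^2\in B$, and $gh\in B$ by \eqref{odd}. Since $\Gamma$ is a group containing $-\id_G$, this means that $h\in\Gamma g$.

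2. We always have $\sigma_\Gamma(S)\subset\sigma(S)+U$. So $\sigma(S)\in U$ for all $S\in B$, and therefore for all $S$ in $\mathsf q(B)\cap\mc F(G)$, which contains $\widehat B$.

For the converse, let $g\in G$. The set $\Gamma g-g$ contains $0$, so its iterated sumsets grow strictly until they reach $\langle\Gamma g-g\rangle$. As $|G|g=0$, it follows that $\sigma_\Gamma(g^{|G|})=\langle\Gamma g-g\rangle$. Thus $C=\prod_{g\in G}g^{|G|}$ satisfies $\sigma_\Gamma(C)=U$. If $\sigma(S)\in U$, then $0\in U+n\sigma(S)\subset\sigma_\Gamma(CS^n)$ for all $n\ge0$, whence $S\in\widehat B$.
\end{proof}

The following theorem is \cite[Theorem 5.3]{GHKZ}, except that the formula in its second part is stated there only for $\exp(G)\mid4$. We write $C_n$ for a cyclic group of order $n$.

\begin{theorem}\label{4.2}
Let $|G|>1$.
\begin{enumerate}
\item If $\mc B_\Gamma(G)$ is seminormal, then $G$ is a $2$-group.
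\item $\mc B_\pm(G)$ is seminormal precisely when $\exp(G)\mid4$. For every $G$, we have $\widehat{\mc B_\pm(G)}=\{S\in\mc F(G)\colon\sigma(S)\in2G\}$.
\item Let $\Gamma=\Aut(G)$.
\begin{enumerate}
\item $\mc B_\Gamma(G)$ is seminormal precisely when $G\cong C_{2^{t_1}}\oplus\ldots\oplus C_{2^{t_r}}$ with $1\le t_1<\ldots<t_r$.
\item In that case, $\widehat{\mc B_\Gamma(G)}$ consists of the sequences having an even number of terms of order $2^{t_r}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
1. If $g\in G$ has odd order $k>1$, then $g^k\in B$ and $g\notin B$. So $B'\ne B$ by \eqref{odd}.

2. Here \eqref{three} says that $3g\in\{g,-g\}$, that is, $4g=0$, for all $g\in G$. Moreover, $U=2G$.

3. By 1., we may assume that $G=\langle e_1\rangle\oplus\ldots\oplus\langle e_r\rangle$ with $\ord(e_i)=2^{t_i}$ and $1\le t_1\le\ldots\le t_r$.

(a) If $t_i=t_j$ for some $i\ne j$, then $e_i$, $e_j$, and $-e_i-e_j$ lie in one orbit and have sum $0$. So \eqref{three} fails.

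Now let the $t_i$ be distinct. For \eqref{three}, it suffices to show that $\alpha+\beta+\gamma\in\Aut(G)$ for all $\alpha,\beta,\gamma\in\Aut(G)$. The subgroups
\[
V_k=\{x\in2^kG\colon 2x=0\}=\langle2^{t_i-1}e_i\colon t_i>k\rangle\qquad(k\ge0)
\]
are characteristic, and $(V_k:V_{k+1})\le2$ because the $t_i$ are distinct. An element $x$ of order $2$ lies in $V_k\setminus V_{k+1}$ for some $k$. So do $\alpha x$, $\beta x$, and $\gamma x$, and so does their sum, since $V_k/V_{k+1}$ has order $2$. Thus the kernel of $\alpha+\beta+\gamma$ has no element of order $2$. It is therefore trivial, and $\alpha+\beta+\gamma\in\Aut(G)$.

(b) The elements of order less than $2^{t_r}$ form the characteristic subgroup $M=\langle e_1,\ldots,e_{r-1},2e_r\rangle$. It has index $2$, so $U\subset M$. Conversely, let $x\in M$. Since $\ord(e_r)=\exp(G)$, there is an endomorphism $\gamma$ fixing $e_1,\ldots,e_{r-1}$ with $\gamma e_r=e_r+x$. Its image contains $e_1,\ldots,e_{r-1}$ and an odd multiple of $e_r$. So $\gamma\in\Aut(G)$ and $x=\gamma e_r-e_r\in U$. Hence $U=M$. Finally, $\sigma(S)\in M$ if and only if an even number of terms of $S$ lie outside $M$, and Proposition \ref{4.1}.2 gives the claim.
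\end{proof}

\begin{remark}\label{4.3}~

1. Since $\Gamma g=-\Gamma g$ in Proposition \ref{4.1}.1, condition \eqref{three} says that each orbit is closed under $(x,y,z)\mapsto x-y+z$. So, for a group $\Gamma$ containing $-\id_G$, the monoid $\mc B_\Gamma(G)$ is seminormal if and only if every $\Gamma$-orbit is a coset of a subgroup of $G$.

2. The quotients $V_k/V_{k+1}$ are those defining the Ulm invariants of $G$ (see \cite{Ka}). The statement on sums of three automorphisms can also be read off from the classical matrix description of $\Aut(G)$ (see \cite{Sh}). Our contribution is the reduction of seminormality to it.
\end{remark}

\end{document}
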